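\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof that the lists of Berge and Tange\\ are complete for stable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berge and Tange listed lens space surgeries on knots in $S^3$ and in the
Poincar\'e homology sphere. In 2010 Tange proved that these lists contain every
stable pair $(p,k)$ whose polynomial $\Delta_{p,k}(t)$ is alternating.
We give a short elementary proof of this theorem. One count of coefficients shows
that a certain interval contains no fraction of small denominator. The lists are
then read off from the Farey neighbors of the simplest fraction in that interval.
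\end{abstract}

\section{Introduction}

\subsection{Necessary conditions from the Alexander polynomial}
Let $K$ be a knot in a homology sphere $Y$, and suppose that $p$-surgery on $K$ is
a lens space. The dual knot is homologous to $k$ times the core of a Heegaard
solid torus, where $k$ is a unit modulo $p$. We say that the surgery
\emph{realizes} $(p,k)$. Only the set $\{\pm k^{\pm1}\}\subset\Z/p\Z$ is well
defined, so we identify pairs having the same $p$ and the same set.

\begin{defi}\label{delta}
Choose coprime positive integers $g,h$ with $g\equiv\pm k$ and
$gh\equiv\pm1\pmod p$. Symmetrize the torus knot polynomial
\[
\frac{(t^{gh}-1)(t-1)}{(t^g-1)(t^h-1)}
\]
and reduce it modulo $t^p-1$ to a symmetric Laurent polynomial with exponents in
$[-p/2,p/2]$. The result is $\Delta_{p,k}(t)$. It is \emph{alternating} if its
nonzero coefficients, in order, are $1,-1,1,\dots,-1,1$.
\end{defi}

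Evaluation at the $p$-th roots of unity shows that different choices of $g,h$
agree modulo $t^p-1$ up to a power of $t$. Such a factor will not affect our
arguments.

Kadokami and Yamada \cite{KY} showed that $\Delta_K\equiv\Delta_{p,k}$ modulo
$t^p-1$, up to a unit. Ozsv\'ath and Szab\'o \cite{OS} showed that $\Delta_K$ is
alternating when $Y=S^3$, and the same holds when $Y=\Sigma(2,3,5)$ \cite{T1}.
This leads one to ask for which pairs $\Delta_{p,k}$ is alternating.

\subsection{Berge's examples}
Berge constructed lens space surgeries on doubly primitive knots and sorted them
into types. We use Rasmussen's form of the list
(\cite[Section 6]{R}, see also \cite[Section 1.2]{G}), and record only the types
that we need.

\begin{thm}[\cite{B}]\label{berge}
Every pair in Table~\ref{tb} is realized by a surgery on a knot in $S^3$.
\end{thm}

\begin{table}[htbp]
\[
\begin{array}{|c|l|}\hline
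\text{I} & p=ik\pm1,\quad \gcd(i,k)=1\\
\text{III} & p\equiv(2k+1)J\pmod{k^2},\quad J\mid k-1,\quad (k-1)/J\text{ odd}\\
\text{IV} & p\equiv(k-1)J\pmod{k^2},\quad J\mid 2k+1\\
\text{VII, VIII} & k^2\pm k\pm1\equiv0\pmod p\\
\text{IX, X} & 11p=2k^2+k+1,\quad k\equiv2,\,3\pmod{11}\\\hline
\end{array}
\]
\caption{Part of Berge's list. Both $k$ and $J$ may be negative. The sign of $k$
distinguishes the subtypes $\text{III}_\pm$ and $\text{IV}_\pm$.}\label{tb}
\end{table}

\subsection{Tange's examples in the Poincar\'e homology sphere}
Tange found analogous families for $\Sigma(2,3,5)$.

\begin{thm}[\cite{T1}]\label{tange}
Every pair in Table~\ref{tt} is realized by a surgery on a knot in
$\Sigma(2,3,5)$.
\end{thm}

\begin{table}[htbp]
\[
\begin{array}{|c|c|c|c|}\hline
\text{type} & p & k & (a,n,\epsilon)\\\hline
\text{A}_1 & 14J^2+7J+1   & 7J+2   & (2,7,1)\\\hline
\text{A}_2 & 20J^2+15J+3  & 5J+2   & (4,5,1)\\\hline
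\text{C}_1 & 42J^2+23J+3  & 7J+2   & (6,7,-1)\\
\text{C}_2 & 42J^2+47J+13 & 7J+4   & \\\hline
\text{D}_1 & 52J^2+15J+1  & 13J+2  & (4,13,-1)\\
\text{D}_2 & 52J^2+63J+19 & 13J+8  & \\\hline
\text{E}_1 & 54J^2+15J+1  & 27J+4  & (2,27,-1)\\
\text{E}_2 & 54J^2+39J+7  & 27J+10 & \\\hline
\text{F}_1 & 69J^2+17J+1  & 23J+3  & (3,23,-1)\\
\text{F}_2 & 69J^2+29J+3  & 23J+5  & \\\hline
\text{G}_1 & 85J^2+19J+1  & 17J+2  & (5,17,-1)\\
\text{G}_2 & 85J^2+49J+7  & 17J+5  & \\\hline
\text{H}_1 & 99J^2+35J+3  & 11J+2  & (9,11,-1)\\
\text{H}_2 & 99J^2+53J+7  & 11J+3  & \\\hline
\end{array}
\]
\caption{Part of Tange's list, with $J\in\Z\setminus\{0\}$ and the labels of
\cite{T2}. Each row satisfies $np=ak^2-k+\epsilon$.}\label{tt}
\end{table}

In \cite{T2} Tange conjectured that $(p,k)$ is realized on $S^3$ or
$\Sigma(2,3,5)$ whenever $\Delta_{p,k}$ is alternating, and he proved this for
the \emph{stable} pairs defined in Section~\ref{quad}. Rasmussen \cite{R} had
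made a closely related conjecture about simple knots. Greene \cite{G} then
determined the lens spaces obtained by integer surgery in $S^3$, and Caudell
\cite{C} did the same for $\Sigma(2,3,5)$ when $p\ge2g(K)$. These two theorems
need no stability, but they assume that a surgery exists, and they rest on Floer
homology and a long analysis of lattice embeddings. Tange's theorem assumes only
the condition on the polynomial.

Our aim is a simpler proof of Tange's theorem. From \cite{T2} we take the
quadratic relation, the separate treatment of $\gcd(a,n)>1$, and the idea of
looking for two coefficients $-1$ with no positive coefficient between them.
Tange searches for such patterns by displaying the coefficients in a plane,
cutting the picture into blocks, and following the possible shapes of the blocks.
We replace that search with one inequality, Proposition~\ref{key}, from which the
lists follow by elementary facts about Farey fractions \cite[Chapter III]{HW}.
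The only results quoted in the proof are the constructions in
Theorems~\ref{berge} and~\ref{tange}. Like \cite{T2}, we do not treat unstable
pairs.

\section{Preliminaries}

\subsection{The quadratic relation}\label{quad}
Take $k$ to be the least positive representative of $\{\pm k^{\pm1}\}$. The pair
$(p,1)$ comes from the unknot, so let $k>1$. Since $k$ is a unit modulo $p$, there
are relations
\begin{equation}\label{rel}
ak^2+\sigma k+\epsilon=np,\qquad a,n\ge1,\qquad \sigma,\epsilon\in\{\pm1\}.
\end{equation}
The one with the least $a$ is the \emph{associated relation}. (Our signs
$\sigma,\epsilon$ are $\epsilon_1,\epsilon_2$ in \cite{T2}.)

\begin{defi}[\cite{T2}]
Using the associated relation, put $\tau=\lfloor(2ak+\sigma)/(2an)\rfloor$.
The pair $(p,k)$ is \emph{stable} if $\tau\ge2$.
\end{defi}

Stability implies $k\ge2n$, and this is all that we use.

\begin{thm}[Main theorem, \cite{T2}]\label{main}
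Suppose that $(p,k)$ is stable or, more generally, satisfies some relation
\eqref{rel} with $k\ge2n$. If $\Delta_{p,k}(t)$ is alternating, then $(p,k)$ is
realized by a lens space surgery of one of the types
\[
\mathrm{I},\ \mathrm{III}_\pm,\ \mathrm{IV}_\pm,\ \mathrm{VII},\ \mathrm{VIII},\
\mathrm{IX},\ \mathrm{X},\ \mathrm{A}_i,\ \mathrm{C}_i,\ \mathrm{D}_i,\
\mathrm{E}_i,\ \mathrm{F}_i,\ \mathrm{G}_i,\ \mathrm{H}_i\qquad(i=1,2).
\]
\end{thm}

The statement in \cite{T2} also allows Berge's type II, which is not needed.
The hypotheses of Theorem~\ref{main} are in force from now on.

\subsection{The cases $n=1$ and $a=1$}
Put $h=ak+\sigma$, so that $\gcd(k,h)=1$ and $np=kh+\epsilon$. If $n=1$, the pair
has type I. If $a=1$, it has type VII or VIII. We therefore assume $a,n\ge2$.
As $k$ is prime to $n$, we then have
\begin{equation}\label{size}
k>2n,\qquad p>2h>2k.
\end{equation}

\subsection{The coefficients of $\Delta_{p,k}(t)$}
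Up to a power of $t$, the Alexander polynomial of the $(k,h)$-torus knot is
\[
D(t)=\sigma\,\frac{(t^{kh}-1)(t^\sigma-1)}{(t^k-1)(t^h-1)}.
\]
For $y\in\Z$, let $C(y)$ be the sum of the coefficients of $D$ at the exponents
congruent to $y$ modulo $p$. The polynomial $D$ is palindromic, and its extreme
exponents add up to $kh-(a+1)k$. Hence
\begin{equation}\label{sym}
C(y)=C(y')\quad\text{if}\quad y+y'+(a+1)k+\epsilon\equiv0\pmod p.
\end{equation}

Up to a shift, $C$ is obtained by repeating the coefficients of $\Delta_{p,k}$
with period $p$. Consecutive copies can overlap only in their outermost nonzero
coefficients, which equal $1$. The alternating condition therefore gives:
\begin{enumerate}
\item[(C1)] Every sum of consecutive terms of $C$ is at least $-1$.
\item[(C2)] $|C(y)|\le1$, except possibly on one residue class modulo $p$, where
$C(y)=2$.
\end{enumerate}

For real $z$, write $\rd z=\lfloor z\rfloor$ if $\epsilon=1$, and
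$\rd z=\lceil z\rceil$ if $\epsilon=-1$. Define
\[
B_l=\frac{lp}{h}\quad(l\in\Z),\qquad
A_{m,j}=\frac{mp}{k}+jk+\sigma\quad(m\in\Z,\ 0\le j<a).
\]

\begin{lem}\label{count}
For every integer $y$,
\[
\sigma C(y)=\#\{l:\rd{B_l}=y\}-\#\{(m,j):\rd{A_{m,j}}=y\}.
\]
\end{lem}

\begin{proof}
The identity $t^\sigma-1=(t^h-1)-t^\sigma(t^{ak}-1)$ gives
\[
\sigma D(t)=\sum_{i=0}^{h-1}t^{ik}-\sum_{j=0}^{a-1}t^{jk+\sigma}\sum_{i=0}^{k-1}t^{ih}.
\]
We have $\rd{lp/h}=(lp-\epsilon i)/h$ with $0\le i<h$. Multiplying by
$kh\equiv-\epsilon$ shows that $\rd{lp/h}\equiv ik\pmod p$. As $l$ runs through the
residues modulo $h$, so does $i$, and adding $h$ to $l$ adds $p$ to $\rd{lp/h}$.
Thus the $\rd{B_l}$ list the integers congruent modulo $p$ to the exponents of the
first sum. With $k$ and $h$ exchanged, the same argument shows that the
$\rd{mp/k}$ do this for $\sum_{i=0}^{k-1}t^{ih}$.
\end{proof}

We will compare $A_{m,j}$ with $B_l$ for $l=am+nj$. For this value of $l$,
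relation \eqref{rel} gives
\begin{gather}
A_{m,j}=\frac{lp}{ak}+\sigma-\frac{j(\sigma k+\epsilon)}{ak},\label{order}\\
nA_{m,j}=lk+\sigma(m+n)+\frac{\epsilon m}{k},\qquad
nB_l=lk+\frac{\epsilon l}{h}.\label{near}
\end{gather}

\section{The global behavior of the sequence $C(y)$}

\subsection{The greatest common divisor of $a$ and $n$}

\begin{lem}\label{gcd}
If $d=\gcd(a,n)>1$, then $(p,k)=(22,5)$.
\end{lem}

\begin{proof}
Put $j_0=a-1$ if $\sigma=\epsilon$, and $j_0=0$ otherwise. Let
$y_0=A_{0,j_0}=j_0k+\sigma$. The $d$ pairs
\[
(m,j)=(0,j_0)+\sigma\epsilon i\,(n/d,\,-a/d),\qquad 0\le i<d,
\]
satisfy $0\le j<a$ and $am+nj=nj_0$. By \eqref{order},
\[
A_{m,j}=y_0+\epsilon\,\frac{i(k+\sigma\epsilon)}{dk}.
\]
The last fraction lies in $[0,1)$ because $d\le n<k$, so all $d$ points round to
$y_0$. No $B_l$ rounds to $y_0$, since $\rd{B_{nj_0}}=j_0k=y_0-\sigma$ by
\eqref{near} and consecutive $B_l$ are $p/h>2$ apart. Hence $-\sigma C(y_0)\ge d$.

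Now (C2) and \eqref{sym} force $\sigma=-1$, $d=2$, and
$p\mid 2y_0+(a+1)k+\epsilon$. If $\epsilon=1$, this number is $h+k$, which lies
strictly between $0$ and $p$. So $\epsilon=-1$, and the number is
$(3a-1)k-3<3h<2p$. It therefore equals $p$, and \eqref{rel} becomes
\[
n\bigl((3a-1)k-3\bigr)=ak^2-k-1.
\]
Thus $k\mid 3n-1$, and $k>2n$ gives $k=3n-1$. The equation now reduces to
$n(3a-1)=a(3n-1)$, that is, $a=n$. Hence $a=n=d=2$, $k=5$ and $p=22$.
\end{proof}

The pair $(22,5)$ has type $\text{E}_2$ with $J=-1$, since $-17\equiv5\pmod{22}$.
From now on we assume $\gcd(a,n)=1$. Then $n$ is odd, for otherwise \eqref{rel}
would make $k$ odd and $a$ even.

\subsection{Forbidden fractions}
Put
\[
\rho=\sigma ak,\qquad I=\Bigl(\frac{\rho}{n},\frac{\rho+1}{n}\Bigr).
\]

\begin{prop}\label{key}
Every fraction $r/s\in I$ with $s>0$ satisfies $2as>(a-1)n$.
\end{prop}

\begin{proof}
Since $\gcd(a,n)=1$, the map $(m,j)\mapsto l=am+nj$ is a bijection onto $\Z$, and
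we write $A_l$ for $A_{m,j}$. The sequence $B_l$ is increasing. So is $A_l$, by
\eqref{order} and the inequality $p>2h>(a-1)(k+1)$. We will use a fraction of
small denominator to find two places where the sequences are in opposite orders.

Suppose that $2as\le(a-1)n$. Then $s<n/2$. The inequality is strict, because
$a\ge2$ is prime to $(a-1)n$. As $r/s\in I$, the integer $v=nr-s\rho$ satisfies
$0<v<s$. Define
\[
\begin{array}{lll}
(m_1,j_1)=(s-n,\,0), & l_1=a(s-n), & y_1=\sigma r-ak,\\[2pt]
(m_2,j_2)=(-s-n,\,a-1),\quad & l_2=-as-n,\quad & y_2=-\sigma r-k.
\end{array}
\]
Then $l_i=am_i+nj_i$, and $ny_1=l_1k+\sigma v$ and $ny_2=l_2k-\sigma v$. Thus
\[
l_2-l_1=(a-1)n-2as\ge1,\qquad n(y_2-y_1)\ge k-2v>0.
\]
By \eqref{near},
\[
\begin{aligned}
n(A_{l_1}-y_1)&=\sigma(s-v)+\epsilon m_1/k, &\qquad
n(B_{l_1}-y_1)&=-\sigma v+\epsilon l_1/h,\\
n(A_{l_2}-y_2)&=-\sigma(s-v)+\epsilon m_2/k, &
n(B_{l_2}-y_2)&=\sigma v+\epsilon l_2/h.
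\end{aligned}
\]
We have $|m_i|<2n<k$ and $|l_i|<an<h$, so each right-hand side has the sign of its
first term. For $\sigma=1$ this says
\[
B_{l_1}<y_1<A_{l_1},\qquad A_{l_2}<y_2<B_{l_2}.
\]

Let $H=[y_1,y_2)$ if $\epsilon=1$, and $H=(y_1,y_2]$ if $\epsilon=-1$, so that
$z\in H$ exactly when $\rd z\in H$. For $\sigma=1$, the interval $H$ contains at
least $l_2-l_1+1$ of the $A_l$ and at most $l_2-l_1-1$ of the $B_l$. For
$\sigma=-1$ the same holds with $A$ and $B$ exchanged. In both cases
Lemma~\ref{count} gives $\sum_{y\in H\cap\Z}C(y)\le-2$, contradicting (C1).
\end{proof}

\section{A divisibility condition}
Since $\rho(\rho+1)=akh$, we have
\begin{equation}\label{cong}
\rho(\rho+1)\equiv-\epsilon a\pmod n.
\end{equation}
Until Section~\ref{finish} we use only \eqref{cong}, Proposition~\ref{key}, and the
fact that $n$ is odd and prime to $a$. These are preserved by the substitutions
$\rho\mapsto\rho\pm n$ and $\rho\mapsto-1-\rho$, which translate and reflect $I$.

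\begin{lem}\label{farey}
Let $s$ be the least denominator of a fraction in $I$. After replacing $\rho$ by
$-1-\rho$ if necessary, there are positive integers $c,x,w$ such that
\begin{enumerate}
\item[\rm(i)] $c\rho\equiv x\pmod n$, $\ c<s$, and $\gcd(c,s)=1$;
\item[\rm(ii)] $n=(c+x)s-cw$, $\ 2w\le s$, and $w<c+x$;
\item[\rm(iii)] $n$ divides $N=ac^2+\epsilon x(c+x)$;
\item[\rm(iv)] $x+c/2\le n/s<2a/(a-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cong}, both endpoints of $I$ have denominator $n$ in lowest terms.
Translate so that $0<\rho<n-1$. Then $I$ contains $\rho/(n-1)$ and contains no
integer, so $2\le s<n$. Take $r/s\in I$ and put $w=s(\rho+1)-nr$, so that $0<w<s$.
Reflection replaces $w$ by $s-w$, so we may assume $2w\le s$.

Choose $b,c$ with $rc-bs=1$ and $0<c<s$. The Farey neighbors
\[
\frac bc<\frac rs<\frac{r-b}{s-c}
\]
have denominators less than $s$, so they lie outside the closure of $I$. Hence
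\[
x=c\rho-nb\quad\text{and}\quad x'=n(r-b)-(s-c)(\rho+1)
\]
are positive, and (i) holds. We have $w=c+x-x'<c+x$ and
\[
n=c\cdot nr-s\cdot nb=c(s\rho+s-w)-s(c\rho-x)=(c+x)s-cw,
\]
which proves (ii). Multiplying \eqref{cong} by $c^2$ gives (iii). Finally, (iv)
follows from (ii) and Proposition~\ref{key}.
\end{proof}

\section{Classification}

\begin{prop}\label{list}
Either $\rho\equiv1$ or $-2\pmod n$, or $(a,n,\epsilon)=(2,11,1)$, or
$(a,n,\epsilon)$ is one of the triples in Table~\ref{tt}. For the triple
$(2,27,-1)$, the residue of $\rho$ modulo $27$ is $1$, $-2$, $7$ or $-8$.
\end{prop}

The statement is invariant under $\rho\mapsto-1-\rho$, so we may apply
Lemma~\ref{farey}. If $(c,x)=(1,1)$, then $\rho\equiv1$. The pair $(c,x)=(2,2)$ is
impossible by (ii), since $n$ is odd. We exclude these two pairs and prove the
proposition in the next two subsections.

\subsection{The case $a=2$}
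By (iv) we have $2x+c\le7$, and by (i) and (iv) we have $n\ge(x+c/2)(c+1)$.
The possibilities are as follows.
\[
\begin{array}{|c|ccccccc|}\hline
(c,x) & (2,1)&(3,1)&(4,1)&(5,1)&(1,2)&(3,2)&(1,3)\\\hline
\text{lower bound for }n & 6&10&15&21&5&14&7\\
N\text{ for }\epsilon=1 & 11&22&37&56&8&28&14\\
N\text{ for }\epsilon=-1 & 5&14&27&44&-4&8&-10\\\hline
\end{array}
\]
Since $n$ is an odd divisor of $N$, either $\epsilon=1$ and $n\in\{7,11,37\}$, or
$\epsilon=-1$ and $n=27$. For $n=27$ and $n=37$ we have $4\rho\equiv1\pmod n$.
If $n=27$, this gives $\rho\equiv7$. If $n=37$, it gives $\rho\equiv28$, and
$28/37<7/9<29/37$ contradicts Proposition~\ref{key}.

\subsection{The case $a\ge3$}
Now (iv) gives $n<3s$ and $2x+c\le5$, which leaves three pairs $(c,x)$. Put
$f=n-2s$. This integer is odd, and Proposition~\ref{key} says that $af<n$.

\medskip\noindent
\emph{The pair $(1,2)$.} Here $f=s-w\ge w$ and $n=3f+2w\le5f$, so $a\le4$. Then
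$N=a+6\epsilon$ is nonzero and $n\le|N|\le10$. Hence $f=w=1$ and $n=5$, and
$5\mid N$ gives $(a,n,\epsilon)=(4,5,1)$.

\medskip\noindent
\emph{The pair $(2,1)$.} Here $f=s-2w\ge0$ and $n=3f+4w$, with $w\le2$. Also
$af<n\le N=4a+3\epsilon$, so $f$ is $1$ or $3$. Thus $(n,f)$ is $(7,1)$, $(11,1)$,
$(13,3)$ or $(17,3)$. Solving $n\mid4a+3\epsilon$ with $3\le a<n/f$ gives,
respectively,
\[
(a,n,\epsilon)=(6,7,-1),\quad(9,11,-1),\quad(4,13,-1),\quad(5,17,-1).
\]

\noindent
\emph{The pair $(3,1)$.} Here $n=4s-3w$ with $w\le3$, and $w$ is odd because $n$
is. From $n<3s$ and $c<s$ we get $3<s<3w$, so $w=3$. As $s\ge2w$ and $3\nmid s$,
we have $s=7$ or $8$, so $(n,f)$ is $(19,5)$ or $(23,7)$. In both cases $af<n$
forces $a=3$, and $n\mid27+4\epsilon$ gives $(a,n,\epsilon)=(3,23,-1)$.

\medskip
This proves Proposition~\ref{list}.\qed

\subsection{Proof of the main theorem}\label{finish}
We return to $\rho=\sigma ak$ and match the cases of Proposition~\ref{list} with
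the two tables.

Suppose first that $\rho\equiv1$ or $-2\pmod n$. By \eqref{cong},
$a=un-2\epsilon$ for some integer $u$. Put $\lambda=\sigma\epsilon k$. Then
$\rho\equiv-2\lambda\pmod n$, and \eqref{rel} becomes
\[
p=u\lambda^2-\epsilon\,\frac{(2\lambda+1)(\lambda-1)}{n}.
\]
If $\rho\equiv-2$, then the odd number $n$ divides $\lambda-1$, and $(p,\lambda)$
has type III with $J=-\epsilon(\lambda-1)/n$. If $\rho\equiv1$, then $n$ divides
$2\lambda+1$, and $(p,\lambda)$ has type IV with $J=-\epsilon(2\lambda+1)/n$.

If $(a,n,\epsilon)=(2,11,1)$, then $11p=2(\sigma k)^2+\sigma k+1$. So
$\sigma k\equiv2$ or $3\pmod{11}$, and the type is IX or X.

In the remaining cases put $\kappa=-\sigma k$, so that
$np=a\kappa^2-\kappa+\epsilon$. If $n\ne27$, then $n$ is prime, and the constant
terms in the $k$-column of Table~\ref{tt} are all the roots of this quadratic
modulo $n$. (For $\text{A}_1$ and $\text{A}_2$ the root is double, because $n$
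divides the discriminant $1-4a$.) If $n=27$, then $-2\kappa=\rho\equiv7$ or $-8$,
so $\kappa\equiv10$ or $4\pmod{27}$. In every case $(p,\kappa)$ belongs to a row
of Table~\ref{tt}, and $J\ne0$ because $|\kappa|>2n$.

Theorems~\ref{berge} and~\ref{tange} now provide the surgery.\qed

\end{document}
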